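\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\large \bf WINDOWS AND THE INFORMATION LOSS OF A SINGLE PHOTON}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A photon cannot be confined to a space-time window without a loss of
information. One measure of this loss is the entropy which the window
produces, less the entropy it produces in the vacuum. Another is the smallest
infidelity between the photon and a strictly localized state, for which the
known general upper and lower bounds are of different orders. It is shown that
both are governed by one two-by-two matrix function, which is invariant under
the Poincar\'e group. The entropy difference is finite and independent of the
cut-off for every normalizable photon. Each measure is given by an explicit
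one-dimensional integral, with a relative error bounded by a universal constant
times the size of the photon's tail. For a Lorentzian wavelet at a large
distance $L$ from the edge of the window, the entropy difference is
asymptotically $\pi/(4L)$, and the smallest infidelity is asymptotically
$1/(8L^{2})$.
\end{abstract}

\section{Introduction}
The localization of photons is an old problem which is only partly settled. A
state is strictly localized in a region if no measurement made outside can tell
it from the vacuum \cite{knight}. A single photon never has this property,
because it always has a tail \cite{knight,birula}. How much information, then,
must be given up if the photon is to fit into a given window?

Han, Kim, and Noz approached this problem with wavelets and with windows which
are transformed together with the wave \cite{hkn}. Kim measured the loss by the
entropy difference between the original and windowed spectral distributions,
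and proved its invariance under boosts along the direction of propagation
\cite{kim}. That result concerns a classical distribution in one dimension, and
it does not give the size of the loss.

Two measures are now in use for quantized fields. The first is the
vacuum-subtracted entropy $\Delta S$. It has been calculated for a particle of
definite Rindler frequency \cite{benedict}, for low-lying states of conformal
theories \cite{cft}, and for particles in large volumes \cite{castro}. It is
related to the relative entropy when the modular energy is finite
\cite{casini}, and bounds on the relative entropy of one-particle states have
appeared recently \cite{frob}. The second measure is $1-F$, where $F$ is the
largest overlap of the photon with a strictly localized state. Gulla, Ryen, and
Skaar introduced it as the limit on any source operated on demand
\cite{gulla,grs,ryen}, and the subject is reviewed in Ref.~\cite{review}. They
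bound $1-F$ from below by a measurement made outside the window, and from above
by constructing a localized state. The first bound is quadratic in the weight
of the tail, while the second is linear. The order of magnitude of the loss is
thus left open.

In this paper we determine both measures to leading order, for arbitrary
spectrum and polarization, in one or three space dimensions. The method is to
replace the photon by thermal light containing one photon on the average.
Comparison with a Gaussian state having the same second moments is a familiar
device \cite{gauss}. The main point here is that, as seen from outside the
window, the replacement changes the state much less than the photon changes the
vacuum, uniformly in the number of modes.

Sections \ref{waves} and \ref{windows} review the background and fix the
definitions. Section \ref{thermal} solves the problem for thermal light, and
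Sec.~\ref{compare} compares thermal light with the photon. The main results are
Eq.~(\ref{mainF}) of Sec.~\ref{photons} and Eq.~(\ref{mainS}) of
Sec.~\ref{entropy}. They are applied to wavelets in Sec.~\ref{wavelets}.

\section{Light Waves and Photons}\label{waves}
The entropy used in Ref.~\cite{kim} is $S[w]=-\int w\ln w\,dk$, where $w$ is a
spectral distribution. In three dimensions, a Lorentz transformation multiplies
$d^{3}k$ by $\omega'/\omega$, and adds the average of $\ln(\omega'/\omega)$ to
the entropy. For a wave moving along the boost axis this is a constant, which
drops out of entropy differences. For other waves it depends on $w$.

Suppose that a window splits the analytic distribution as
$w_{A}=(1-\mu)w_{W}+\mu w_{O}$, where $w_{W}$ and $w_{O}$ are its normalized
parts inside and outside. The entropy difference of Ref.~\cite{kim} is then
\begin{equation}\label{classical}
S[w_{A}]-S[w_{W}]=H(\mu)+\mu\left(S[w_{O}]-S[w_{W}]\right),
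\end{equation}
with $H(\mu)=-\mu\ln\mu-(1-\mu)\ln(1-\mu)$. The last term depends on the measure
chosen in momentum space, but $H(\mu)$ does not. It is this part which we shall
extend to windows in space and time.

Let ${\cal H}$ be the one-photon Hilbert space, including polarization, with an
inner product $\langle\cdot,\cdot\rangle$ linear in its second argument. For
$h\in{\cal H}$, the field and Weyl operators are
\begin{equation}
\phi(h)=a^{\dagger}(h)+a(h),\qquad W(h)=e^{i\phi(h)},
\end{equation}
and $[\phi(h),\phi(h')]=2i\im\langle h,h'\rangle$. We fix a unit vector
$f\in{\cal H}$, and denote by $\sigma_{m}$ the state with $m$ photons in the mode
$f$ and none elsewhere. We write $\rho=\sigma_{0}$ for the vacuum and
$\sigma=\sigma_{1}=|1_{f}\rangle\langle1_{f}|$ for the photon. Thermal light in
the same mode is described by
\begin{equation}\label{taus}
\tau_{s}=\sum_{m=0}^{\infty}\frac{s^{m}}{(1+s)^{m+1}}\,\sigma_{m},\qquad
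\Tr\tau_{s}W(h)=\exp\left(-\tfrac12\|h\|^{2}-s|\langle f,h\rangle|^{2}\right).
\end{equation}
With $\tau=\tau_{1}$, this series gives
\begin{equation}\label{deriv}
\rho=\tau_{0},\qquad \sigma=(1+\partial_{s})\tau_{s}\big|_{s=0},\qquad
\sigma_{m}\le2^{m+1}\tau .
\end{equation}
In particular, $\Tr\sigma W(h)=(1-|\langle f,h\rangle|^{2})e^{-\|h\|^{2}/2}$.
Thus $\sigma$ and $\tau$ have the same first and second moments.

\section{Windows}\label{windows}
We specify a window by what it discards. Let $K$ be the closed real-linear
subspace of ${\cal H}$ for which $\phi(h)$ is an observable outside the window.
For a spectral window, $K$ consists of the amplitudes vanishing on the retained
momenta. For a space-time region, it is generated by the field strengths
smeared with real test functions in the causal complement.

We assume throughout that the commutator is nondegenerate on $K$: no nonzero
$h\in K$ satisfies $\im\langle h,h'\rangle=0$ for all $h'\in K$. This holds for
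spectral windows, for wedges and double cones \cite{factor}, and for the
half-line of Sec.~\ref{wavelets}. Nothing else will be required of $K$.

A cut-off is an increasing sequence of finite-dimensional subspaces
$E_{n}\subset K$, with dense union, on each of which the commutator is
nondegenerate. Our assumption guarantees that cut-offs exist. Each $E_{n}$
describes finitely many oscillators, which form a tensor factor of the Fock
space. We denote the reduced states on this factor by $\rho^{(n)}$,
$\sigma^{(n)}$, and $\tau^{(n)}$.

The photon is in a pure state. When these oscillators are discarded, its von
Neumann entropy rises from zero to $S(\sigma^{(n)})$. For space-time windows
this typically diverges with $n$, as it does for the vacuum. We therefore
consider
\begin{equation}\label{defS}
\Delta S=\lim_{n\to\infty}\left[S(\sigma^{(n)})-S(\rho^{(n)})\right].
\end{equation}
Different observers use unrelated cut-offs, and neither the existence of this
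limit nor its invariance is automatic. The second measure of the loss is $1-F$,
with
\begin{equation}\label{defF}
F=\sup_{\omega}\,\langle1_{f}|\omega|1_{f}\rangle^{1/2}.
\end{equation}
Here $\omega$ runs over the strictly localized states, namely those with
$\Tr\omega W(h)=\Tr\rho W(h)$ for all $h\in K$.

The space $K$ has the real inner product $(h,h')=\re\langle h,h'\rangle$. We
define $J:K\to K$ and $P:\mathbb{R}^{2}\to K$ by
\begin{equation}
(h,Jh')=\im\langle h,h'\rangle,\qquad
(Px,h)=x_{1}\re\langle f,h\rangle+x_{2}\im\langle f,h\rangle .
\end{equation}
On the formal complexification of $K$, the operator $T=iJ$ is Hermitian, and
$\|T\|\le1$. Our basic quantity is the two-by-two matrix
\begin{equation}\label{R}
R(z)=P^{\top}(1-zT)^{-1}P .
\end{equation}
The size of the tail is measured by
\begin{equation}\label{mu}
\mu=\|R(0)\|=\sup_{h\in K,\ \|h\|\le1}|\langle f,h\rangle|^{2}\le1 .
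\end{equation}
For a spectral window, this is the discarded probability in
Eq.~(\ref{classical}). From $R$ we form the two numbers
\begin{align}
S_{G}&=\frac14\int_{-1}^{1}\ln\det[1+2R(z)]\,dz,\label{SG}\\
\ln F_{G}&=\frac{1}{4\pi}\int_{0}^{\pi}
\ln\det[1+R(e^{i\theta})+R(e^{-i\theta})]\,d\theta
-\frac12\ln\det[1+R(0)].\label{FG}
\end{align}
Both integrals converge, since the spectral theorem gives
\begin{equation}\label{dom}
0\le R(z)\le\frac{1}{1-|z|}\quad(-1<z<1),\qquad
R(0)\le R(e^{i\theta})+R(e^{-i\theta})\le\frac{2}{\sin\theta}.
\end{equation}

The lower bound in the second inequality implies $F_{G}\ge(1+\mu)^{-1/2}$. The
average of $R(e^{i\theta})+R(e^{-i\theta})$ is at most $2R(0)$, and the concavity
of $\ln\det$ then gives $F_{G}^{4}\le(1+2\mu)/(1+\mu)^{2}$. Furthermore,
$2R(z)\ge R(0)$ for $-1<z<1$. Hence
\begin{equation}\label{range}
\frac{\mu^{2}}{4(1+\mu)^{2}}\le1-F_{G}\le\frac{\mu}{2}F_{G},\qquad
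S_{G}\ge\frac12\ln(1+\mu)\ge\frac{\mu}{3}.
\end{equation}

A Poincar\'e transformation acts on ${\cal H}$ by a unitary operator $U$. If the
window is carried along with the wave, as in Refs.~\cite{hkn,kim}, then $f$ and
$K$ become $Uf$ and $UK$. All inner products are preserved. Thus $R(z)$, $\mu$,
$S_{G}$, and $F_{G}$ are invariant.

\section{Thermal Light}\label{thermal}
Let us fix $E=E_{n}$ and suppress the index $n$. All states are now reduced
states, and $T$, $P$, and $R$ are formed with $E$ in place of $K$. In an
orthonormal basis of $E$, the characteristic functions of $\rho$ and $\tau$ are
$e^{-(h,h)/2}$ and $e^{-(h,Ah)/2}$, where
\begin{equation}
A=1+2PP^{\top}.
\end{equation}
The eigenvalues of $AT^{-1}$ are $\pm\nu_{j}$, where $\nu_{j}\ge1$ are the
symplectic eigenvalues of $\tau$. Each contributes to the entropy the amount
\cite{weedbrook}
\begin{equation}
\frac{\nu+1}{2}\ln\frac{\nu+1}{2}-\frac{\nu-1}{2}\ln\frac{\nu-1}{2}
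=1+\frac14\int_{-1}^{1}\ln\frac{\nu^{2}-z^{2}}{4}\,dz .
\end{equation}
Now $\prod_{j}(\nu_{j}^{2}-z^{2})=\det(A-zT)/|\det T|$, and the same formulas
hold for $\rho$ with $A=1$. Since $\det(A-zT)=\det(1-zT)\det[1+2R(z)]$, the
difference $S(\tau)-S(\rho)$ is the integral of Eq.~(\ref{SG}).

We next need the fidelity
${\cal F}(\rho,\tau)=\Tr(\tau^{1/2}\rho\,\tau^{1/2})^{1/2}$. Put
$B=(1+A)/2=1+PP^{\top}$. In our basis, the formula of Banchi, Braunstein, and
Pirandola for two centered Gaussian states \cite{bbp} reads
\begin{equation}\label{bbp}
{\cal F}(\rho,\tau)^{4}=\frac{|\det T|}{\det B}
\prod_{j}\left(w_{j}+\sqrt{w_{j}^{2}-1}\right)^{2},
\end{equation}
where $\pm w_{j}$, with $w_{j}\ge1$, are the eigenvalues of
$Z=\frac12TB^{-1}(1+AT^{-2})$. The average of $\ln(2w\pm2\cos\theta)$ over
$0<\theta<\pi$ is $\ln(w+\sqrt{w^{2}-1})$. The logarithm of the product in
Eq.~(\ref{bbp}) is therefore the average of $\ln|\det(2Z-2\cos\theta)|$. With
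$C=1-2T\cos\theta+T^{2}$, we have
\begin{equation}
2Z-2\cos\theta=TB^{-1}\left[C+2PP^{\top}(1-T\cos\theta)\right]T^{-2},
\end{equation}
and $2(1-T\cos\theta)C^{-1}=(1-e^{i\theta}T)^{-1}+(1-e^{-i\theta}T)^{-1}$.
Consequently,
\begin{equation}
|\det(2Z-2\cos\theta)|=
\frac{\det C\;\det[1+R(e^{i\theta})+R(e^{-i\theta})]}{|\det T|\,\det B}.
\end{equation}
The average of $\ln\det C$ vanishes because $\|T\|\le1$, and
$\det B=\det[1+R(0)]$. Thus $\ln{\cal F}(\rho,\tau)$ is given by
Eq.~(\ref{FG}).

To remove the cut-off, let $\Pi_{n}$ be the orthogonal projection of $K$ onto
$E_{n}$. The operators belonging to $E_{n}$ are $\Pi_{n}T\Pi_{n}$ and $\Pi_{n}P$,
which converge strongly to $T$ and $P$. The integrands therefore converge
pointwise, and Eq.~(\ref{dom}) provides integrable bounds independent of $n$.
For every cut-off, we obtain
\begin{equation}\label{gausslimit}
S(\tau^{(n)})-S(\rho^{(n)})\to S_{G},\qquad
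{\cal F}(\rho^{(n)},\tau^{(n)})\to F_{G}.
\end{equation}

\section{Photons and Thermal Light}\label{compare}
We again fix $E=E_{n}$, but keep the $\mu$ of the full space $K$, which is at
least as large as that of $E$. By Williamson's theorem \cite{weedbrook}, there
are oscillators $a_{j}$ such that
$\tau\propto\exp(-\sum_{j}\beta_{j}a_{j}^{\dagger}a_{j})$, with
$0<\beta_{j}\le\infty$. If we write
$\phi(h)=\sum_{j}(h_{j}a_{j}^{\dagger}+\bar h_{j}a_{j})$, then
\begin{equation}\label{cov}
\sum_{j}\coth(\beta_{j}/2)\,|h_{j}|^{2}=\|h\|^{2}+2|\langle f,h\rangle|^{2}.
\end{equation}

For $x\in\mathbb{R}^{2}$, consider the displacement which multiplies
characteristic functions by $e^{i(Px,h)}$. It shifts $a_{j}$ by
$\alpha_{j}(x)$, where $(Px,h)=2\re\sum_{j}\bar h_{j}\alpha_{j}(x)$. We call the
displaced thermal state $\tau^{x}$. According to Eq.~(\ref{taus}), averaging
over Gaussian displacements, with variance $2s'$ for each component of $x$,
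turns $\tau_{s}$ into $\tau_{s+s'}$.

In particular, $\tau$ arises from $\rho$ with variance 2. For every linear
combination $c=\sum_{j}c_{j}a_{j}$ and every unit vector $x$, it follows that
\begin{equation}\label{noise}
\sum_{j}\frac{|c_{j}|^{2}}{e^{\beta_{j}}-1}=\Tr\tau c^{\dagger}c
\ge2\Big|\sum_{j}c_{j}\alpha_{j}(x)\Big|^{2}.
\end{equation}
A mode with $\beta_{j}=\infty$ is therefore not displaced. By
Eq.~(\ref{deriv}), it is also unexcited in every $\sigma_{m}$. We omit such
modes, so that all eigenvalues $d_{k}$ of $\tau$ are positive.

For Hermitian operators $V$ and $V'$, we define in the eigenbasis of $\tau$
\begin{equation}
Q_{t}(V',V)=\sum_{k,l}\frac{\overline{V'_{kl}}\,V_{kl}}{\sqrt{d_{k}d_{l}}}
\left(\frac{d_{k}}{d_{l}}\right)^{it}.
\end{equation}
The form $Q_{0}$ defines a Hilbert norm, in which every $Q_{t}$ is bounded. If
$V$ is a state, $Q_{t}(V,\tau)=1$, and $\ln Q_{0}(V,V)$ is the sandwiched R\'enyi
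divergence of order two. This divergence is at least the relative entropy
$S(V\|\tau)$, and it cannot increase when both states are restricted to a
subsystem \cite{renyi}. We shall also use the Bures form \cite{temme}
\begin{equation}\label{chi}
\chi^{2}(V)=\sum_{k,l}\frac{2|V_{kl}|^{2}}{d_{k}+d_{l}}
=\sup_{Y}\frac{(\Tr VY)^{2}}{\Tr\tau Y^{2}}
=\int_{-\infty}^{\infty}\frac{Q_{t}(V,V)}{\cosh\pi t}\,dt ,
\end{equation}
where $Y$ is bounded and Hermitian. The second equality is the Schwarz
inequality. The third follows from
$\int e^{i\lambda t}dt/\cosh\pi t=1/\cosh(\lambda/2)$.

Since $\tau^{-1/2}a_{j}^{\dagger}\tau^{1/2}=e^{\beta_{j}/2}a_{j}^{\dagger}$, we
can write $\tau^{x}=\tau^{1/2}Y_{x}\tau^{1/2}$ with
\begin{equation}\label{Yx}
Y_{x}\propto\exp\sum_{j}2\sinh(\beta_{j}/2)
\left[\alpha_{j}(x)a_{j}^{\dagger}+\bar\alpha_{j}(x)a_{j}\right],\qquad
\Tr\tau Y_{x}=1 .
\end{equation}
In $Q_{t}(\tau^{x'},\tau^{x})=\Tr\tau^{x'}\tau^{it}Y_{x}\tau^{-it}$, the
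displacement by $x'$ only adds a number to the exponent. Hence
$Q_{t}(\tau^{x'},\tau^{x})=\exp(x'\cdot b_{t}x)$, where the real two-by-two
matrix $b_{t}$ is defined by
\begin{equation}\label{bt}
x'\cdot b_{t}x=4\sum_{j}\sinh(\beta_{j}/2)
\re\left[\bar\alpha_{j}(x')\alpha_{j}(x)e^{-i\beta_{j}t}\right].
\end{equation}
The matrix $b_{0}$ is positive semidefinite, and $\|b_{t}\|\le\|b_{0}\|$ by the
Schwarz inequality.

We need two bounds on $b_{0}$. Before the restriction to $E$, only the mode $f$
is involved, with $\beta=\ln2$ and $|\alpha|=|x|/2$. Since the restriction
cannot increase $Q_{0}(\tau^{x},\tau^{x})$, we have $\|b_{0}\|\le1/\sqrt8$.

For the second bound, let $|x|=1$ and $\alpha_{j}=\alpha_{j}(x)$. The choice
$c_{j}=(e^{\beta_{j}}-1)\bar\alpha_{j}$ in Eq.~(\ref{noise}) gives
$\sum_{j}(e^{\beta_{j}}-1)|\alpha_{j}|^{2}\le1/2$. The number $(Px,h)^{2}$
exceeds neither $\mu\|h\|^{2}$ nor $|\langle f,h\rangle|^{2}$, so that
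Eq.~(\ref{cov}) leads to
\begin{equation}
v\equiv4\sum_{j}\tanh(\beta_{j}/2)|\alpha_{j}|^{2}
=\sup_{h\in E}\frac{(Px,h)^{2}}{\|h\|^{2}+2|\langle f,h\rangle|^{2}}
\le\frac{\mu}{1+2\mu}.
\end{equation}
From the Schwarz inequality and
$2\sinh\beta\le(e^{\beta}-1)+2\tanh(\beta/2)$, we obtain
\begin{equation}
(x\cdot b_{0}x)^{2}\le v\sum_{j}2\sinh\beta_{j}\,|\alpha_{j}|^{2}
\le\frac{v(1+v)}{2}\le\frac{\mu}{2}.
\end{equation}
The two bounds together say that, for all $t$,
\begin{equation}\label{ystar}
4\|b_{t}\|^{2}\le y_{*}\equiv\min\{1/2,\,2\mu\}.
\end{equation}

For $1\le s\le2$, the state $\tau_{s}$ is the Gaussian average of $\tau^{x}$ with
variance $2(s-1)$. By Eq.~(\ref{ystar}), this average converges absolutely in
the norm of $Q_{0}$. The Gaussian integrations over $x$ and $x'$ give
\begin{equation}\label{gen}
Q_{t}(\tau_{s'},\tau_{s})
=\det\left[1-4(s-1)(s'-1)b_{t}^{\top}b_{t}\right]^{-1/2}
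=\sum_{k=0}^{\infty}(s-1)^{k}(s'-1)^{k}\langle y^{k}\rangle .
\end{equation}
Here $y=4|b_{t}e|^{2}\le y_{*}$, and the brackets denote the average over unit
vectors $e$ in the plane. By Eq.~(\ref{deriv}),
$Q_{0}(\sigma_{m},\sigma_{m})\le2^{m+1}$. The series in Eq.~(\ref{taus}) is thus
analytic in the norm of $Q_{0}$ for $|s/(1+s)|<1/\sqrt2$, a region containing
the interval $[0,2]$. Equation (\ref{gen}) therefore holds throughout this
interval.

We can now use Eq.~(\ref{deriv}). At $s=0$, the operator $1+\partial_{s}$ turns
$(s-1)^{k}$ into $(-1)^{k}(1-k)$, which vanishes for $k=1$. We find
\begin{align}
Q_{t}(\rho-\tau,\rho-\tau)&=\sum_{k\ge1}\langle y^{k}\rangle
=\left\langle\frac{y}{1-y}\right\rangle,\\
Q_{t}(\sigma-\tau,\sigma-\tau)&=\sum_{k\ge2}(k-1)^{2}\langle y^{k}\rangle
=\left\langle\frac{y^{2}(1+y)}{(1-y)^{3}}\right\rangle .
\end{align}
This decay with the degree $k$ is of the kind known from the theory of Gaussian
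maximal correlation \cite{beigi}. For $y\le1/2$, we have $(1+y)/(1-y)^{2}\le6$
and $(1+y)/(1-y)^{3}\le12$. In view of Eq.~(\ref{chi}) and
$S(\sigma\|\tau)\le\ln Q_{0}(\sigma,\sigma)$, we conclude that
\begin{equation}\label{key}
\chi^{2}(\sigma-\tau)\le6y_{*}\,\chi^{2}(\rho-\tau),\qquad
S(\sigma\|\tau)\le\ln(1+12y_{*}^{2}).
\end{equation}
The constants depend neither on the number of modes nor on their temperatures.

\section{Photon Localization}\label{photons}
Let us first express $F$ in terms of reduced states, following the ideas of
Uhlmann and Alberti \cite{uhlmann}. A localized state reduces to $\rho^{(n)}$,
and fidelity cannot decrease under restriction. The sequence
${\cal F}(\rho^{(n)},\sigma^{(n)})$ is therefore nonincreasing and bounded below
by $F$.

Conversely, Uhlmann's theorem provides contractions $U_{n}$, commuting with
$W(h)$ for $h\in E_{n}$, such that
$\langle1_{f}|U_{n}|0\rangle={\cal F}(\rho^{(n)},\sigma^{(n)})$. A weak limit
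point of the $U_{n}$ is a contraction in the commutant of all $W(h)$ with
$h\in K$. By the Russo--Dye theorem \cite{russo}, it is a norm limit of convex
combinations of unitary operators in this commutant. Each such unitary operator
creates a localized state from the vacuum. Thus
\begin{equation}\label{limitF}
F=\lim_{n\to\infty}{\cal F}(\rho^{(n)},\sigma^{(n)}),
\end{equation}
and pure states suffice in Eq.~(\ref{defF}).

We return to a fixed $E$, and put $g={\cal F}(\rho,\tau)$ and $\epsilon=1-g$.
Equation (\ref{range}), applied to $E$, gives $\epsilon\le\mu g/2$. Sakai's
theorem \cite{sakai} states that a density operator bounded by $\lambda\tau$ has
the form $X\tau X$ with $0\le X\le\sqrt\lambda$. We can thus write
\begin{equation}
\rho=X\tau X,\quad 0\le X\le\sqrt2,\qquad
\sigma=M\tau M,\quad 0\le M\le2 .
\end{equation}
The positive operator $\tau^{1/2}X\tau^{1/2}$ is the square root of
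$\tau^{1/2}\rho\,\tau^{1/2}$. Hence $\Tr\tau X=g$ and
$\Tr\tau(X-1)^{2}=2\epsilon$.

For bounded Hermitian $Y$, we have
$\Tr(\rho-\tau)Y=\re\Tr\tau(X-1)Y(X+1)$. By the Schwarz inequality and
$\rho\le2\tau$, its absolute value is at most
$\sqrt{2\epsilon}\,(1+\sqrt2)(\Tr\tau Y^{2})^{1/2}$. Therefore
\begin{equation}
\chi^{2}(\rho-\tau)\le\kappa\epsilon,\qquad \kappa=2(1+\sqrt2)^{2}.
\end{equation}
On the other hand, $Y=M-1$ satisfies
$\Tr(\sigma-\tau)Y=\Tr\tau Y^{2}(M+1)\ge\Tr\tau Y^{2}$. Equations (\ref{chi})
and (\ref{key}) then give
\begin{equation}\label{Mbound}
\Tr\tau(M-1)^{2}\le\chi^{2}(\sigma-\tau)\le6\kappa y_{*}\epsilon .
\end{equation}

We also need $\Tr\sigma X$. Products and square roots of centered Gaussian
operators are again of this type \cite{bbp}, so that
$\tau^{1/2}X\tau^{1/2}/g$ is a centered Gaussian state. Taking the expectation
of Eq.~(\ref{Yx}) in this state, we get
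$\Tr\tau^{x}X=g\exp(-x\cdot\Lambda x/4)$ for a real symmetric matrix $\Lambda$.
Since $X$ is bounded, $\Lambda\ge0$. The average over $x$ gives
\begin{equation}
\Tr\tau_{s}X=g\,\det[1+(s-1)\Lambda]^{-1/2}
\end{equation}
for $s\ge1$. The left side is analytic near $[0,2]$. The identity thus extends
to this interval, and the eigenvalues $\lambda_{1},\lambda_{2}$ of $\Lambda$ are
smaller than one. Let
\begin{equation}
u_{i}=\frac{\lambda_{i}}{1-\lambda_{i}},\qquad
\bar u=\frac{u_{1}+u_{2}}{2},\qquad q=\sqrt{(1+u_{1})(1+u_{2})}.
\end{equation}
By Eq.~(\ref{deriv}), $\Tr\rho X=gq$ and $\Tr\sigma X=gq(1-\bar u)$. The
inequalities $\rho\le2\tau$ and $\Tr\sigma X\ge0$ give $q\le2$ and $\bar u\le1$.
Since $q-1\le\bar u\le(q^{2}-1)/2$, it follows that
\begin{equation}
0\le g-\Tr\sigma X\le\tfrac12g(q-1)^{2}(q+2)\le2g(q-1)^{2}.
\end{equation}
Because $\Tr\tau X^{2}=1$, we also have
\begin{equation}
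g(q-1)=\Tr\tau(X^{3}-X)=\Tr\tau(X-1)^{2}(X+1)\le2(1+\sqrt2)\epsilon .
\end{equation}
Together with $\epsilon\le\mu g/2$, this yields
\begin{equation}\label{Xbound}
0\le g-\Tr\sigma X\le4\kappa\epsilon^{2}/g\le2\kappa\mu\epsilon .
\end{equation}

The fidelity of the photon can now be bounded from both sides. The Schwarz
inequality for the trace norm gives
\begin{equation}\label{upper}
{\cal F}(\rho,\sigma)=\|\sigma^{1/2}X\tau^{1/2}\|_{1}
\le(\Tr\sigma X)^{1/2}(\Tr\tau X)^{1/2}\le g .
\end{equation}
The operators $X\tau^{1/2}$ and $M\tau^{1/2}$ are purifications of $\rho$ and
$\sigma$, so that ${\cal F}(\rho,\sigma)\ge\re\Tr\tau XM$. We insert the
identity $M\tau+\tau M=\sigma+\tau-(M-1)\tau(M-1)$ and use $X\le\sqrt2$. With
Eqs.~(\ref{Mbound}) and (\ref{Xbound}) and $y_{*}\le2\mu$, the result is
\begin{align}
1-{\cal F}(\rho,\sigma)&\le\epsilon+\tfrac12(g-\Tr\sigma X)
+\tfrac{1}{\sqrt2}\Tr\tau(M-1)^{2}\nonumber\\
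&\le\left[1+\kappa(1+6\sqrt2)\mu\right]\epsilon\le(1+111\mu)\epsilon .
\end{align}
For large tails, it is better to use the triangle inequality and $y_{*}\le1/2$:
\begin{equation}
1-{\cal F}(\rho,\sigma)\le\tfrac12\Tr\tau(X-M)^{2}
\le\tfrac12\left(\sqrt2+\sqrt{3\kappa}\right)^{2}\epsilon\le27\epsilon .
\end{equation}

We finally remove the cut-off by means of Eqs.~(\ref{gausslimit}) and
(\ref{limitF}). {\it For every normalized photon and every window as defined in
Sec.~\ref{windows}, the smallest infidelity attainable by strictly localized
states satisfies}
\begin{equation}\label{mainF}
1-F_{G}\;\le\;1-F\;\le\;\min\{27,\;1+111\mu\}\,(1-F_{G}),
\end{equation}
{\it where $F_{G}$ is given by Eq.~(\ref{FG}).} The integral thus gives the loss
within a fixed factor in all cases. It is asymptotically exact, uniformly in the
photon and the window, as $\mu\to0$. By Eq.~(\ref{range}), this is the same as
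the limit $F\to1$.

\section{Entropy Difference and Information Loss}\label{entropy}
The operator $\ln\tau^{(n)}$ is quadratic in the oscillator variables, and
$\sigma^{(n)}$ has the same second moments as $\tau^{(n)}$. Therefore
$\Tr\sigma^{(n)}\ln\tau^{(n)}=\Tr\tau^{(n)}\ln\tau^{(n)}$, as in
Ref.~\cite{gauss}, and
\begin{equation}\label{split}
S(\sigma^{(n)})-S(\rho^{(n)})
=\left[S(\tau^{(n)})-S(\rho^{(n)})\right]-S(\sigma^{(n)}\|\tau^{(n)}).
\end{equation}
The bracket tends to $S_{G}$ by Eq.~(\ref{gausslimit}). For the last term we use
Araki's convergence theorem \cite{araki}: on an increasing sequence of von
Neumann algebras, the relative entropy of two normal states increases to its
value on the algebra which they generate. Here that algebra is generated by the
$W(h)$ with $h\in K$, whatever the cut-off. We call this value
$S_{K}(\sigma\|\tau)$. It is finite by Eq.~(\ref{key}), and
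\begin{equation}\label{exactS}
\Delta S=S_{G}-S_{K}(\sigma\|\tau).
\end{equation}
Neither term refers to the cut-off, and neither changes when $f$ and $K$ become
$Uf$ and $UK$.

Thus, {\it for every normalized photon and every window as defined in
Sec.~\ref{windows}, the entropy difference of Eq.~(\ref{defS}) exists, is
finite, is independent of the cut-off, and is Poincar\'e-invariant. Its value
satisfies}
\begin{equation}\label{mainS}
0\;\le\;S_{G}-\Delta S\;\le\;\min\{\ln4,\;48\mu^{2}\},
\end{equation}
{\it where $S_{G}$ is given by Eq.~(\ref{SG}).} No condition on the energy of
the photon is needed. Since $S_{G}\ge\mu/3$, the relative error is at most
$144\mu$.

For a spectral window, we may choose the $E_{n}$ to be complex subspaces
containing the discarded part of $f$. The reduced vacuum is then pure, and the
reduced photon is a mixture of the vacuum and a one-photon state with weights
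$1-\mu$ and $\mu$. Hence $F=\sqrt{1-\mu}$ and $\Delta S=H(\mu)$, which is the
first term of Eq.~(\ref{classical}). The reduced state $\tau$ is thermal with
mean number $\mu$, so that $F_{G}=(1+\mu)^{-1/2}$ and
$S_{G}=(1+\mu)\ln(1+\mu)-\mu\ln\mu$. In this case,
\begin{equation}
S_{G}-\Delta S=\mu^{2}+O(\mu^{4}),\qquad
\frac{1-F}{1-F_{G}}=1+\mu+O(\mu^{2}).
\end{equation}
The powers of $\mu$ in Eqs.~(\ref{mainF}) and (\ref{mainS}) therefore cannot be
improved. We do not claim that the numerical constants are the best possible.

\section{Windowed Wavelets}\label{wavelets}
Let us consider the light wave $(2\pi)^{-1/2}\int_{0}^{\infty}f(k)e^{iku}dk$,
where $u$ is the distance along the direction of propagation minus the time. A
source switched on at the origin can fill only the window $u<0$. This is the
setting of Ref.~\cite{grs}. The space ${\cal H}$ is $L^{2}(0,\infty)$, and $K$ is
the closure of the functions
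\begin{equation}
h(k)=-i\sqrt{k}\int_{0}^{\infty}j(u)e^{-iku}du,
\end{equation}
where $j$ is real, smooth, and of compact support in $u>0$. Boosts act on $k$ as
squeezes, and are diagonalized by the unitary Mellin transform
\begin{equation}
\tilde f(\lambda)=\frac{1}{\sqrt{2\pi}}\int_{0}^{\infty}f(k)k^{-1/2-i\lambda}dk .
\end{equation}
For the above $h$, we find
\begin{equation}
\tilde h(\lambda)=-\frac{e^{-\pi\lambda/2}\,\Gamma(1-i\lambda)}{\sqrt{2\pi}}
\int_{0}^{\infty}j(u)u^{i\lambda-1}du
\equiv\frac{e^{-\pi\lambda/2}}{\sqrt{\cosh\pi\lambda}}\,r(\lambda),
\end{equation}
where $r(-\lambda)=\overline{r(\lambda)}$. The function $r$ is the Fourier
transform of $j$ in the variable $\ln u$, multiplied by a factor whose modulus
is proportional to $(\lambda\coth\pi\lambda)^{1/2}$. Since test functions are
dense in the Sobolev space $H^{1/2}(\mathbb{R})$, these $r$ are dense among the
square-integrable functions with this symmetry.

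We have $\langle h,h'\rangle=\int(1-\tanh\pi\lambda)\,\bar r r'\,d\lambda$. The
complexification of $K$ is thus $L^{2}(d\lambda)$, and $T$ is multiplication by
$-\tanh\pi\lambda$, which has no kernel. If $p_{1}$ and $p_{2}$ are the columns
of $P$, then $p_{1}-ip_{2}$ is the function
$p(\lambda)=e^{-\pi\lambda/2}\tilde f(\lambda)/\sqrt{\cosh\pi\lambda}$, and
$p_{1}+ip_{2}$ is $\overline{p(-\lambda)}$. Up to a constant unitary change of
basis,
\begin{equation}\label{mellin}
R(z)=\frac12\int_{-\infty}^{\infty}
\frac{\xi(\lambda)^{\dagger}\xi(\lambda)\,d\lambda}
{\cosh\pi\lambda+z\sinh\pi\lambda},\qquad
\xi(\lambda)=\left(e^{-\pi\lambda/2}\tilde f(\lambda),\;
e^{\pi\lambda/2}\,\overline{\tilde f(-\lambda)}\right).
\end{equation}
For an arbitrary pulse, $S_{G}$ and $F_{G}$ are now reduced to quadratures.

As an example, let us take the analytic wavelet $f(k)=\sqrt2\,e^{-k+ikL}$. Its
intensity is a Lorentzian of unit half-width centered at $u=-L$, and the
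fraction $\gamma=\pi^{-1}\operatorname{arccot}L$ lies outside the window. Here
$\tilde f(\lambda)=\pi^{-1/2}\Gamma(\frac12-i\lambda)(1-iL)^{i\lambda-1/2}$.
With $t=\tanh\pi\lambda$, and after a constant change of phases,
Eq.~(\ref{mellin}) becomes
\begin{equation}
R(z)=\frac{1}{2\pi\sqrt{1+L^{2}}}\int_{-1}^{1}
\begin{pmatrix}\zeta^{-\gamma}&1\\1&\zeta^{\gamma}\end{pmatrix}
\frac{dt}{1+zt},\qquad \zeta=\frac{1+t}{1-t}.
\end{equation}
Write $R(z)=\sum_{k}R_{k}z^{k}$. For $L\ge1$ we have $\gamma\le1/4$, so that
$L\|R_{k}\|$ is bounded by a constant times $(k+1)^{-3/4}$. As $L\to\infty$, the
matrix $LR_{k}$ tends to zero for odd $k$. For even $k$, it tends to a matrix of
rank one with the eigenvalue $2/[\pi(k+1)]$. In particular,
$\mu\sim2/(\pi L)$. Dominated convergence in Eq.~(\ref{SG}) gives
\begin{equation}
LS_{G}\to\sum_{k\ {\rm even}}\frac{2}{\pi(k+1)^{2}}=\frac{\pi}{4}.
\end{equation}

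For the fidelity, put
$N(\theta)=R(e^{i\theta})+R(e^{-i\theta})=2\sum_{k}R_{k}\cos k\theta$, whose
average is $2R_{0}$. With $\psi(x)=x-\ln(1+x)$, Eq.~(\ref{FG}) takes the form
\begin{equation}
-4\ln F_{G}=\frac1\pi\int_{0}^{\pi}\Tr\psi(N)\,d\theta-2\Tr\psi(R_{0}).
\end{equation}
The bound on $R_{k}$ shows that $LN$ converges in $L^{2}(0,\pi)$. Moreover,
$0\le\psi(x)\le x^{2}/2$ for $x\ge0$, and $\psi(x)\sim x^{2}/2$ near zero.
Parseval's relation then yields
\begin{equation}
-4L^{2}\ln F_{G}\to\lim_{L\to\infty}L^{2}\sum_{k\ge0}\Tr R_{k}^{2}
=\sum_{k\ {\rm even}}\frac{4}{\pi^{2}(k+1)^{2}}=\frac12 .
\end{equation}
Since $\mu\to0$, Eqs.~(\ref{mainF}) and (\ref{mainS}) transfer these limits to
the photon itself:
\begin{equation}
\Delta S\sim\frac{\pi}{4L},\qquad 1-F\sim\frac{1}{8L^{2}}
\qquad(L\to\infty).
\end{equation}
A fraction of about $1/(\pi L)$ of the intensity lies outside, but the smallest
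infidelity is of the order of its square. For a spectral window, in contrast,
the infidelity is linear in the tail. The weight of the tail therefore does not
decide between these two behaviors, while the matrix $R(z)$ does.

In Ref.~\cite{kim}, the information loss of a classical wave was given a
definition invariant under collinear boosts. We have shown here that the loss of
a quantized photon has a finite and Poincar\'e-invariant value, and have
determined this value to leading order with a uniform bound on the error.

\end{document}
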